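\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\done}{\hfill$\square$}

\begin{document}

\begin{center}
\textbf{\large Short proofs of Lebedev's estimates\\
in Beurling--Helson type theorems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\small \textsc{Abstract.} Let $\varphi$ be a real non-constant
$C^1$ function on the circle and let $1\le p<2$. Lebedev bounded
the $l^p$ norm of the Fourier coefficients of $e^{i\lambda\varphi}$
from below in terms of the modulus of continuity of $\varphi'$, and
he built nowhere linear phases for which this norm grows slowly. We
give short elementary proofs of both theorems. The first uses one
Fej\'er mean. The second uses one integration by parts and a count
of the large coefficients, in place of Littlewood--Paley theory. The
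same arguments remove a logarithm from the upper bound for $p=1$ in
the H\"older case and determine the slowest possible growth for
every $1<p<2$, the critical exponent included.

References: 16 items.

AMS Mathematics Subject Classification 42A16}
\end{quotation}

\begin{center}
\textbf{Introduction}
\end{center}

For an integrable function $f$ on $\T=\R/2\pi\Z$ and $1\le p\le2$,
write
$$
\widehat f(k)=\frac1{2\pi}\int_0^{2\pi}f(t)e^{-ikt}\,dt,\qquad
\|f\|_{A_p}=\Big(\sum_{k\in\Z}|\widehat f(k)|^p\Big)^{1/p}.
$$
The functions of finite norm form the space $A_p(\T)$. The Wiener
algebra $A(\T)=A_1(\T)$ contains $C^1(\T)$.

Let $\varphi$ be a real non-constant function in $A(\T)$. The
theorem of Beurling and Helson [1] (see also [2]) implies that
$\|e^{i\lambda\varphi}\|_A$ is unbounded in $\lambda\in\R$. Kahane
conjectured that it cannot even be $o(\log|\lambda|)$. Partial
results are due to Lebedev [3], Konyagin and Shkredov [4], and
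Sanders [5], and a proof is given in a recent preprint of
Ohrysko~[6].

A smooth phase forces faster growth. For $\varphi\in C^2$ and
$1\le p<2$, the work of Leibenson [7], Kahane [8] and Alp\'ar [9]
gives $\|e^{i\lambda\varphi}\|_{A_p}\simeq|\lambda|^{1/p-1/2}$. When
$\varphi'$ is only H\"older continuous of order $\alpha$, Leblanc
[10] obtained the lower bound
$c|\lambda|^{\alpha/(1+\alpha)}(\log|\lambda|)^{-2}$ for $p=1$.

General moduli of continuity are the subject of Lebedev's paper
[11], which has two main theorems. His Theorem~1 is a lower bound.
In the H\"older case it reads
\begin{equation}\label{holder}
\|e^{i\lambda\varphi}\|_{A_p}\ge
c\,|\lambda|^{\frac1p-\frac1{1+\alpha}},\qquad 1\le p<1+\alpha .
\end{equation}
His Theorem~2 produces nowhere linear phases with slow growth. They
attain (\ref{holder}) for $p>1$, and attain it up to a power of
$\log|\lambda|$ for $p=1$. We know of no proofs essentially
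different from the original ones. The sequel [12] carries the method
of the first theorem to several variables and quotes the second.

Here both theorems are proved in full, under their original numbers.
No result of [11] is assumed.

Theorem~1 is treated in \S~1. We observe that a Fej\'er mean centred
at the frequency $\lambda\varphi'(t)$ reproduces
$e^{i\lambda\varphi(t)}$ to within $1/2$, and then apply H\"older's
inequality. The idea of linearizing the phase at each value of
$\varphi'$ is Lebedev's. What we dispense with are his cut-off
functions, the auxiliary function that majorizes their effect, and
the multiplier estimate in $A_p$.

The main saving is in Theorem~2, treated in \S~2. Its proof in [11]
takes eight lemmas, handles $p=1$ and $p>1$ separately, and relies on
the Rubio de Francia inequality and on transference between $\T$ and
$\R$. We keep Lebedev's Cantor staircase, his insertion of its small
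portions into intervals of linearity, and the resulting telescoping
sum. The difference is that we do not estimate the norms of any
pieces. Instead, we count the Fourier coefficients that exceed a
given level. The count takes one lemma, is uniform in $\lambda$, and
serves all $p$ at once. It rests on the classical principle that an
oscillatory integral with convex phase is controlled by the length of
the interval where the phase is nearly stationary (see
[13, Ch.~V, \S~4] and [14], [15]; for a related use of polygonal
approximation see [16]). As a by-product, (\ref{holder}) turns out to
be sharp for $p=1$ as well.

The last section is not needed for these proofs. There we use the
lemma of \S~1 again to show that Theorem~2 is best possible for all
$1<p<2$. This gives a negative answer to the question in
[11, Remark~3]. We have not found these two sharpness statements in
the literature.

\smallskip

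Throughout, $\omega$ is continuous and non-decreasing on $[0,\infty)$
and vanishes only at $0$. We write $\varphi\in C^{1,\omega}$ if the
modulus of continuity of $\varphi'$ is $O(\omega(\delta))$ as
$\delta\to0$, and $C^{1,\alpha}$ when $\omega(\delta)=\delta^\alpha$.
Positive constants $c,C$ may depend on $p,\omega,\varphi$, but never
on $\lambda$. The sign $\simeq$ denotes equality up to such constants
for large $|\lambda|$. Put $\chi(\delta)=\delta\omega(\delta)$ and
$$
r(\tau)=\chi^{-1}(1/\tau),\qquad \tau>0 .
$$
Then
\begin{equation}\label{mono}
r(\tau)\ \text{is decreasing},\qquad
\tau r(\tau)=1/\omega(r(\tau))\ \text{is non-decreasing}.
\end{equation}
Replacing $\omega(\delta)$ by $\omega(b\delta)/\omega(b)$ turns
$r(\tau)$ into $r(\tau/\chi(b))/b$, which is comparable to $r(\tau)$
by (\ref{mono}). Taking $b=1$, we assume in all proofs that
$\omega(1)=1$, so that $1/\tau\le r(\tau)\le1$ for $\tau\ge1$. By
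conjugation we also assume that $\lambda>0$.

\bigskip

\begin{center}
\textbf{\S~1. Estimates from below}
\end{center}

\textbf{Theorem 1.} \emph{For every real non-constant
$\varphi\in C^{1,\omega}(\T)$ and every $1\le p<2$,}
$$
\|e^{i\lambda\varphi}\|_{A_p}\ge
c\,|\lambda|^{1/p}\chi^{-1}(1/|\lambda|),\qquad
\lambda\in\R,\quad|\lambda|\ge1 .
$$

\medskip

For $\omega(\delta)=\delta^\alpha$ this is (\ref{holder}). We also
recover the local form given in~[11].

\medskip

\textbf{Theorem 1$'$.} \emph{Let $I$ be an interval with $|I|<2\pi$,
and let $\varphi\in C^{1,\omega}(I)$ be real and not linear. Then the
lower bound of Theorem~1 holds for the norm of every $F\in A_p(\T)$
that equals $e^{i\lambda\varphi}$ on $I$, with $c$ independent of
$F$.}

\medskip

Recall that the Fej\'er kernel $K_N(h)=(1-\cos Nh)/(\pi Nh^2)$,
$N>0$, is a probability density on $\R$ with
$\int K_N(h)e^{ixh}dh=\max(0,1-|x|/N)$. For $f\in A(\T)$ and
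$\xi\in\R$, termwise integration therefore gives
\begin{equation}\label{fejer}
\sigma(t):=\sum_{|k-\xi|<N}\Big(1-\frac{|k-\xi|}N\Big)
\widehat f(k)e^{ikt}
=\int_\R f(t+h)e^{-i\xi h}K_N(h)\,dh .
\end{equation}

\medskip

\textbf{Lemma 1.} \emph{Let $f\in A(\T)$ and $|f|\le1$. Assume that
on $[t-16/N,\,t+16/N]$ we have $f=e^{ig}$, where $g$ is real and
$|g'-\xi|\le N/64$. Then $|\sigma(t)-f(t)|\le1/2$.}

\medskip

\emph{Proof.} For $|h|\le16/N$,
$$
|f(t+h)e^{-i\xi h}-f(t)|\le|g(t+h)-g(t)-\xi h|\le1/4 .
$$
For other $h$ the left side is at most $2$, and
$\int_{|h|>16/N}K_N\le1/(4\pi)<1/8$. Now use (\ref{fejer}). \done

\medskip

\emph{Proof of Theorem} 1. Choose $L\ge1$ such that
$|\varphi'(s)-\varphi'(t)|\le L\omega(|s-t|)$ for all $s,t$. Put
$$
f=e^{i\lambda\varphi},\qquad
N=64L/r(\lambda)=64L\lambda\,\omega(r(\lambda)).
$$
Since $16/N\le r(\lambda)$, Lemma~1 applies at any $t$ with
$\xi=\lambda\varphi'(t)$ and gives $|\sigma(t)|\ge1/2$. The sum in
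(\ref{fejer}) has at most $3N$ terms, so by H\"older's inequality
$$
\sum_{|k-\xi|<N}|\widehat f(k)|^p\ge2^{-p}(3N)^{1-p}
\qquad\text{for every }\xi\in\lambda\varphi'(\T).
$$
As $\varphi$ is periodic and non-constant, $\varphi'(\T)$ is an
interval of length $\ell>0$. Hence there are at least
$\lambda\ell/(2N)$ disjoint windows $(\xi-N,\xi+N)$ with centres in
$\lambda\varphi'(\T)$. Adding them, we get
$\|f\|_{A_p}^p\ge c\lambda N^{-p}$, which is the assertion. \done

\medskip

\emph{Proof of Theorem} 1$'$. Take a closed interval $J$, interior to
$I$, on which $\varphi'$ is not constant. Take a smooth function
$0\le\eta\le1$ on $\T$, supported inside $I$ and equal to $1$ near
$J$. Then $f=\eta F$ belongs to $C^1(\T)$, $|f|\le1$, and
$\|f\|_{A_p}\le\|\eta\|_A\|F\|_{A_p}$. For large $\lambda$ the
preceding proof applies to $f$, with $t$ ranging over $J$. For bounded
$\lambda$ use $\|f\|_{A_p}\ge\|f\|_{A_2}=\|\eta\|_{A_2}$. \done

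\bigskip

\begin{center}
\textbf{\S~2. Phases with slowly growing
$\|e^{i\lambda\varphi}\|_{A_p}$}
\end{center}

A function is called nowhere linear if there is no interval on which
it is linear.

\medskip

\textbf{Theorem 2.} \emph{Let $\omega(2\delta)<2\omega(\delta)$ for
all small $\delta>0$. Then some real nowhere linear
$\varphi\in C^{1,\omega}(\T)$ satisfies, for all real $\lambda$ with
$|\lambda|\ge2$,
$$
\|e^{i\lambda\varphi}\|_A\le C\,\frac{|\lambda|}{\log|\lambda|}\,
\chi^{-1}\bigg(\frac{(\log|\lambda|)^2}{|\lambda|}\bigg)
\leqno(\mathrm i)
$$
and, for every $1\le p<2$,}
$$
\|e^{i\lambda\varphi}\|_{A_p}\le
C\bigg(\int_1^{|\lambda|}\big(\chi^{-1}(1/\tau)\big)^p\,d\tau
\bigg)^{1/p}.
\leqno(\mathrm{ii})
$$

\medskip

In [11] estimate (ii) is proved for $p>1$. The added case $p=1$
implies (i), as we shall see. Together with Theorem~1 it also gives
the exact order of growth in $A(\T)$ for the H\"older classes.

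\medskip

\textbf{Corollary 1.} \emph{For $0<\alpha<1$, the phase
$\varphi\in C^{1,\alpha}(\T)$ of Theorem~2 satisfies
$\|e^{i\lambda\varphi}\|_{A_p}\simeq|\lambda|^{1/p-1/(1+\alpha)}$ for
$1\le p<1+\alpha$. In particular,
$\|e^{i\lambda\varphi}\|_A\simeq|\lambda|^{\alpha/(1+\alpha)}$.}

\medskip

Passing to $\omega(b\delta)/\omega(b)$ with a small $b$ does not
enlarge $C^{1,\omega}$. So we may assume that $\omega(1)=1$ and
$\omega(2\delta)<2\omega(\delta)$ for $0<\delta\le1$. Then
\begin{equation}\label{doubling}
\chi(2^{-m}\delta)\ge4^{-m}\chi(\delta),\qquad
0<\delta\le1,\quad m=0,1,2,\ldots
\end{equation}

We use the staircase of [11]. Choose $1=\rho_0>\rho_1>\ldots$ with
$\omega(\rho_j)=2^{-j}$. From $\omega(2\rho_{j+1})<\omega(\rho_j)$ we
get $2\rho_{j+1}<\rho_j$. Let $[0,1]$ be the interval of generation
$0$, and pass from generation $j$ to generation $j+1$ by keeping the
two end subintervals of length $\rho_{j+1}$ of each interval. Let $u$
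be the associated Cantor function. It is continuous and
non-decreasing on $[0,1]$, $u(0)=0$, it gains $2^{-j}$ on each
interval of generation $j$, and it is constant on the gaps. Thus
$u(\rho_n)=2^{-n}$, and $u$ is locally constant on a dense open set.
Moreover,
\begin{equation}\label{lip}
|u(s)-u(t)|\le4\omega(|s-t|).
\end{equation}
Indeed, if $\rho_{j+1}<t-s\le\rho_j$, then $(s,t)$ meets at most two
intervals of generation $j$, so
$u(t)-u(s)\le2^{1-j}=4\omega(\rho_{j+1})$.

Our only analytic tool is integration by parts. If
$h\in C^1[x,y]$ is real and $h'$ has bounded variation and no zeros,
then
\begin{equation}\label{parts}
i\int_x^ye^{ih}\,dt=\frac{e^{ih}}{h'}\bigg|_x^y
-\int_x^ye^{ih}\,d\Big(\frac1{h'}\Big).
\end{equation}

\medskip

\textbf{Lemma 2.} \emph{Let $g$ be a real function on $[0,\rho_n]$
with $g'=a+bu$, where $a,b\in\R$ are arbitrary. Let
$0<\varepsilon\le1$. Then
$$
\bigg|\int_0^{\rho_n}e^{i(g(t)-kt)}\,dt\bigg|\le7\varepsilon
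$$
for all $k\in\Z$, with at most $12\cdot2^{-n}/\chi(\varepsilon)$
exceptions.}

\medskip

\emph{Proof.} There are no exceptions if $\varepsilon\ge\rho_n$.
Otherwise choose $j>n$ with $\rho_j\le\varepsilon<\rho_{j-1}$, so that
$2^j\le2/\omega(\varepsilon)$. Discard the integers at distance less
than $1/\varepsilon$ from one of the points
$$
a+b\nu2^{-j},\qquad\nu=0,1,\ldots,2^{j-n}.
$$
Their number is at most
$2^{j-n+1}\cdot3/\varepsilon\le12\cdot2^{-n}/\chi(\varepsilon)$.

Let $k$ be any other integer and put $h(t)=g(t)-kt$. Since $h'$ is
monotone, the set $J=\{|h'|<1/\varepsilon\}$ is an interval, possibly
empty. By the choice of $k$, the function $u$ takes no value
$\nu2^{-j}$ on $J$. Therefore $J$ lies in one interval of generation
$j$, and it contributes at most $\rho_j\le\varepsilon$ to the
integral. At most two intervals remain. On each of them $1/h'$ is
monotone, of one sign, and at most $\varepsilon$ in modulus. By
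(\ref{parts}), each contributes at most $3\varepsilon$. \done

\medskip

\emph{Proof of Theorem} 2. \emph{The phase.} For $t\in\R$ put
$$
v_n(t)=u\big(\max(0,\rho_n-|t|)\big),\qquad
w_n(t)=v_n(t+\rho_n)-v_n(t-\rho_n).
$$
The function $w_n$ vanishes outside $[-2\rho_n,2\rho_n]$. It has
integral $0$, range $[-2^{-n},2^{-n}]$, total variation
$4\cdot2^{-n}$ and, by (\ref{lip}), modulus of continuity at most
$8\omega$. On each quarter of $[-2\rho_n,2\rho_n]$ it equals
$\pm u(s)$, where $s$ is the distance to one end of that quarter.

List the open subintervals of $(0,2\pi)$ with rational ends as
$U_1,U_2,\ldots$, and start from $\psi_0=0$, $n_0=0$. Suppose that
$\psi_{m-1}$ is locally constant on a dense open set. Choose
$n_m\ge n_{m-1}+3$ and $t_m$ so that the interval
$I_m=[t_m-2\rho_{n_m},\,t_m+2\rho_{n_m}]$ lies in $U_m$ and
$\psi_{m-1}$ is constant on it. The function
$$
\psi_m(t)=\psi_{m-1}(t)+2^{-m}w_{n_m}(t-t_m)
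$$
is again locally constant on a dense open set, so the process
continues.

The $\psi_m$ converge uniformly on $[0,2\pi]$ to a function $\psi$
that vanishes at both ends and has integral $0$. Its modulus of
continuity is at most $8\omega$, and both $\max|\psi|$ and its total
variation are at most $1$. Hence $\varphi(t)=\int_0^t\psi$ defines a
function in $C^{1,\omega}(\T)$. The oscillation of $\psi_m$ on $I_m$
is $2\cdot2^{-m-n_m}$, while $|\psi-\psi_m|\le2^{-m-n_m}/15$. So
$\psi$ is constant on no $U_m$, and $\varphi$ is nowhere linear.

\smallskip

\emph{The count.} Let $c_k$ be the Fourier coefficients of
$e^{i\lambda\varphi}$. We claim that, whatever $\lambda$ is,
\begin{equation}\label{count}
\#\{k\in\Z:\ |c_k|>9r(\tau)\}\le97\tau,\qquad\tau\ge1 .
\end{equation}
The functions $\varphi_m(t)=\int_0^t\psi_m$ tend uniformly to
$\varphi$, and $\varphi_m=\varphi_{m-1}$ outside $I_m$. Thus, for
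$k\ne0$,
$$
2\pi c_k=\sum_{m=1}^\infty\int_{I_m}
\big(e^{i\lambda\varphi_m(t)}-e^{i\lambda\varphi_{m-1}(t)}\big)
e^{-ikt}\,dt .
$$
Cutting $I_m$ into quarters splits the $m$-th term into eight
integrals. After a translation and possibly a reflection of the
variable, each has the form in Lemma~2, up to a unimodular factor and
the sign of $k$. Here $n=n_m\ge3m$, and $b=0$ for the four integrals
involving $\varphi_{m-1}$.

Apply the lemma with $\varepsilon=2^{-m}r(\tau)$. By (\ref{doubling})
we have $1/\chi(\varepsilon)\le4^m\tau$. So the $m$-th term is at most
$56\cdot2^{-m}r(\tau)$ in modulus, except for at most
$8\cdot12\cdot8^{-m}4^m\tau=96\cdot2^{-m}\tau$ values of $k$. Summing
over $m$ and allowing for $k=0$, we obtain (\ref{count}), because
$56/(2\pi)<9$.

\smallskip

\emph{Estimate} (ii). Arrange the numbers $|c_k|$ with
$|k|\le2\lambda$ in decreasing order. Cut the list into blocks of $97$
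terms (the last may be shorter), numbered $j=0,1,\ldots$; only indices
$j\le\lambda$ occur. The terms of block $0$ are at most $1$. By
(\ref{count}), those of block $j\ge1$ are at most $9r(j)$. Hence
$$
\sum_{|k|\le2\lambda}|c_k|^p\le C+C\sum_{1\le j\le\lambda}r(j)^p
\le C+C\int_1^\lambda r(\tau)^p\,d\tau .
$$
For $|k|>2\lambda$ apply (\ref{parts}) to $h(t)=\lambda\varphi(t)-kt$
on $[0,2\pi]$. The boundary terms cancel. Since $|h'|\ge|k|/2$, the
variation of $1/h'$ is at most $4\lambda/k^2$. So
$|c_k|^p\le|c_k|\le\lambda/k^2$, and these $k$ contribute at most $2$.
Finally, the additive constants are absorbed by the integral, which is
at least $1/4$ for $\lambda\ge2$.

\smallskip

\emph{Estimate} (i). It is enough to consider $\lambda\ge e$. Then
$T=\lambda/(\log\lambda)^2$ lies in $[1,\lambda]$. For $\tau\le T$,
(\ref{mono}) gives $r(\tau)\le Tr(T)/\tau$. From (\ref{doubling}) we
get $r(4^mT)\le2^{-m}r(T)$, and so $r(\tau)\le2\sqrt{T/\tau}\,r(T)$
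for $\tau\ge T$. Consequently
$$
\int_1^\lambda r(\tau)\,d\tau\le
\big(T\log T+4\sqrt{T\lambda}\,\big)r(T)
\le\frac{5\lambda}{\log\lambda}\,r(T),
$$
and (i) follows from (ii) with $p=1$. \done

\bigskip

\begin{center}
\textbf{\S~3. The critical exponent and superposition operators}
\end{center}

For $\omega(\delta)=\delta^\alpha$ and $p=1+\alpha$, Theorem~1 gives
only a constant, whereas Theorem~2 gives $(\log|\lambda|)^{1/p}$.
Using Lemma~1 at every scale between $r(\lambda)$ and $1$ closes this
gap.

\medskip

\textbf{Theorem 3.} \emph{For every real non-constant
$\varphi\in C^{1,\omega}(\T)$ and every $1<p<2$,}
$$
\|e^{i\lambda\varphi}\|_{A_p}\ge
c\bigg(\int_1^{|\lambda|}\big(\chi^{-1}(1/\tau)\big)^p\,d\tau
\bigg)^{1/p},\qquad\lambda\in\R,\quad|\lambda|\ge1 .
$$

\medskip

\emph{Proof.} Keep $f,L,\ell$ from the proof of Theorem~1 and write
$c_k=\widehat f(k)$. Let $r(\lambda)\le\rho\le1$ and
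$N=64L\lambda\omega(\rho)$, so that $16/N\le\rho/4$. Let
$\xi=\lambda\varphi'(t_0)$, and let $J$ be the interval of length
$\rho$ centred at $t_0$. Lemma~1 gives $|\sigma-f|\le1/2$ everywhere
on $J$. Denote by $b_k$ the Fourier coefficients of the function equal
to $f$ on $J$ and to $0$ on the rest of $\T$. Then
$$
\frac\rho{4\pi}\le\frac1{2\pi}\bigg|\int_J\sigma\overline f\,dt\bigg|
\le\sum_{|k-\xi|<N}|c_kb_k| .
$$
Since $|b_k|\le\rho$, we have
$|c_kb_k|\le\min(\rho|c_k|,|c_k|^2)+|b_k|^2/4$. Also
$\sum|b_k|^2=\rho/(2\pi)$. So the sum of these minima over the window
is at least $\rho/(8\pi)$. Adding at least $\lambda\ell/(2N)$ disjoint
windows, we obtain
$$
\sum_{k\in\Z}\min(\rho|c_k|,|c_k|^2)\ge c\,\frac{\rho}{\omega(\rho)},
\qquad r(\lambda)\le\rho\le1,
$$
with $c$ independent of $\rho$. As in real interpolation between $l^1$
and $l^2$, multiply by $\rho^{p-3}$ and integrate, using
$$
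\int_0^\infty\min(\rho x,x^2)\rho^{p-3}\,d\rho
=\frac{x^p}{(p-1)(2-p)},\qquad x\ge0 .
$$
This gives
$\|f\|_{A_p}^p\ge c\int_{r(\lambda)}^1\rho^{p-1}\,d\rho/\chi(\rho)$.
On the other hand, $\rho\le r(\tau)$ means $\tau\le1/\chi(\rho)$, so by
Fubini's theorem
$$
\int_1^\lambda r(\tau)^p\,d\tau\le\lambda r(\lambda)^p
+p\int_{r(\lambda)}^1\frac{\rho^{p-1}}{\chi(\rho)}\,d\rho .
$$
The first term on the right is at most $C\|f\|_{A_p}^p$ by Theorem~1,
and we have just bounded the second. \done

\medskip

In particular, a real non-constant $\varphi\in C^{1,p-1}(\T)$ always
satisfies $\|e^{i\lambda\varphi}\|_{A_p}\ge c(\log|\lambda|)^{1/p}$,
and the phase of Theorem~2 has exactly this growth.

A continuous map $h$ of the circle to itself has the form
$h(t)=\nu t+\varphi(t)$, with $\nu\in\Z$ and $\varphi$ real and
periodic. Following [11], we say that $h$ acts from $A$ to $A_p$ if
$f\circ h\in A_p(\T)$ for all $f\in A(\T)$. By the closed graph
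theorem and the triangle inequality, this happens exactly when the
norms $\|e^{inh}\|_{A_p}=\|e^{in\varphi}\|_{A_p}$, $n\in\Z$, are
bounded.

\medskip

\textbf{Corollary 2.} \emph{Let $1<p<2$, and let $\omega$ be as in
Theorem~2. A nonlinear $C^{1,\omega}$ map of the circle that acts from
$A$ to $A_p$ exists if and only if
$$
\int_1^\infty\big(\chi^{-1}(1/\tau)\big)^p\,d\tau<\infty .
$$
In that case it can be taken to be a nowhere linear diffeomorphism.
In particular, every $C^{1,p-1}$ map that acts from $A$ to $A_p$ is
linear.}

\medskip

\emph{Proof.} Theorem~3 shows that the condition is necessary. If it
holds, take $h(t)=t+\varphi(t)/2$, with $\varphi$ from the proof of
Theorem~2. \done

\bigskip

\begin{center}
\textbf{References}
\end{center}

\begin{enumerate}

\item A. Beurling, H. Helson, ``Fourier--Stieltjes transforms with
bounded powers'', \emph{Math. Scand.}, \textbf{1} (1953), 120--126.

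\item J.-P. Kahane, \emph{S\'eries de Fourier absolument
convergentes}, Springer, Berlin, 1970.

\item V. V. Lebedev, ``Absolutely convergent Fourier series. An
improvement of the Beurling--Helson theorem'', \emph{Funct. Anal.
Appl.}, \textbf{46}:2 (2012), 121--132.

\item S. V. Konyagin, I. D. Shkredov, ``A quantitative version of the
Beurling--Helson theorem'', \emph{Funct. Anal. Appl.}, \textbf{49}:2
(2015), 110--121.

\item T. Sanders, ``The quantitative Beurling--Helson theorem'',
preprint, 2026, arXiv:2604.07324.

\item P. Ohrysko, ``A proof of Kahane's conjecture in the Wiener
algebra'', preprint, 2026, arXiv:2610.14981.

\item Z. L. Leibenson, ``On the ring of functions with absolutely
convergent Fourier series'', \emph{Uspekhi Mat. Nauk}, \textbf{9}:3
(1954), 157--162.

\item J.-P. Kahane, ``Sur certaines classes de s\'eries de Fourier
absolument convergentes'', \emph{J. Math. Pures Appl.}, \textbf{35}
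(1956), 249--259.

\item L. Alp\'ar, ``Sur une classe particuli\`ere de s\'eries de
Fourier \`a certaines puissances absolument convergentes'',
\emph{Studia Sci. Math. Hungar.}, \textbf{3} (1968), 279--286.

\item N. Leblanc, ``Sur la r\'eciproque de l'in\'egalit\'e de
Carlson'', \emph{C. R. Acad. Sci. Paris, S\'er. A}, \textbf{267}
(1968), 332--334.

\item V. V. Lebedev, ``Quantitative estimates in Beurling--Helson type
theorems'', \emph{Sb. Math.}, \textbf{201}:12 (2010), 1811--1836;
arXiv:1112.5677.

\item V. V. Lebedev, ``Estimates in Beurling--Helson type theorems:
multidimensional case'', \emph{Math. Notes}, \textbf{90}:3 (2011),
373--384; arXiv:1201.0403.

\item A. Zygmund, \emph{Trigonometric series}, vol. 1, Cambridge Univ.
Press, 1959.

\item J. Bruna, A. Nagel, S. Wainger, ``Convex hypersurfaces and
Fourier transforms'', \emph{Ann. of Math.}, \textbf{127} (1988),
333--365.

\item A. N. Podkorytov, ``The asymptotics of a Fourier transform on a
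convex curve'', \emph{Vestnik Leningrad Univ. Math.}, \textbf{24}:2
(1991), 57--65.

\item L. Brandolini, A. Iosevich, G. Travaglini, ``Planar convex
bodies, Fourier transform, lattice points, and irregularities of
distribution'', \emph{Trans. Amer. Math. Soc.}, \textbf{355} (2003),
3513--3535.

\end{enumerate}

\end{document}
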